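\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\pr}{pr}
\newcommand{\uacf}{\overline{\mathrm{AC}}_{\F}}
\newcommand{\lacf}{\underline{\mathrm{AC}}_{\F}}

\title{A short proof of Brudno's theorems for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alpeev extended Brudno's theorems, which identify entropy with the Kolmogorov complexity per symbol, to shifts over all computable amenable groups. We give a short proof of his measure-theoretic and topological theorems in their full generality. The complexity of a pattern is squeezed between two ergodic sums, both obtained from the chain rule for conditional probabilities. Apart from textbook facts, only the pointwise ergodic theorem is used. We need no tilings, no generator theorems and no Shannon-McMillan-Breiman theorem.
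\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Entropy measures the information that a dynamical system produces per symbol. The Kolmogorov complexity $C(t)$, which is the length of a shortest program printing $t$, measures the information in a single finite object $t$. Brudno \cite{Br74}, \cite{Br82} discovered that the two notions match for one-dimensional shifts. The complexity per symbol of a typical point is the Kolmogorov-Sinai entropy, and the largest complexity per symbol in a subshift is the topological entropy.

Versions for $\Z^d$ are due to Simpson \cite{Si15} and to Fuda and Tonozaki \cite{FT15}. Moriakov \cite{Mo15a}, \cite{Mo15b} treated groups with computable F\o lner monotilings. Day \cite{D18} treated computable measures and computable subshifts over computable amenable groups. The general case was settled by Alpeev \cite{A18}, whose results we now state.

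Let $G$ be a \emph{computable group}: its elements are the natural numbers, and its multiplication is computable. A sequence $\F=(F_i)$ of non-empty finite subsets of $G$ is a \emph{F\o lner sequence} if $|gF_i\setminus F_i|=o(|F_i|)$ for each $g\in G$, and $G$ is \emph{amenable} if it has one. A F\o lner sequence is \emph{tempered} if $|\bigcup_{j<i}F_j^{-1}F_i|=O(|F_i|)$, and \emph{modest} if $C(F_i)=o(|F_i|)$.

For a finite alphabet $A$, the group acts on $A^G$ by $(gx)(s)=x(sg)$. A \emph{subshift} is a non-empty closed invariant subset of $A^G$. Writing $\pr_F(x)$ for the restriction of $x$ to $F$, we define the upper and lower \emph{asymptotic complexities}
\[
\uacf(x)=\limsup_{i\to\infty}\frac{C(\pr_{F_i}(x))}{|F_i|},\qquad
\lacf(x)=\liminf_{i\to\infty}\frac{C(\pr_{F_i}(x))}{|F_i|}.
\]

\begin{theor}[Alpeev]\label{thm: topological}
Let $\F$ be a modest F\o lner sequence in a computable amenable group $G$, and let $X\subset A^G$ be a subshift. Then $\uacf(x)\le \h^{top}_G(X)$ for all $x\in X$. If $\F$ is tempered as well, then the set
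\[
Y=\{y\in X:\ \uacf(y)=\lacf(y)=\h^{top}_G(X)\}
\]
is non-empty, and it has the cardinality of the continuum whenever $X$ does.
\end{theor}

\begin{theor}[Alpeev]\label{thm: measure}
Let $\F$ be a modest tempered F\o lner sequence in a computable amenable group $G$, and let $\mu$ be an ergodic invariant probability measure on $A^G$. Then $\mu$-almost every $x$ satisfies
\[
\uacf(x)=\lacf(x)=\h_G(A^G,\mu).
\]
\end{theor}

In \cite{A18}, the upper bound in Theorem \ref{thm: measure} is obtained by making the action free, recoding it with Seward's generator theorem \cite{Se19}, and proving that complexity is monotone under measurable factor maps. The lower bound rests on the Shannon-McMillan-Breiman theorem of Lindenstrauss \cite{L01}. Theorem \ref{thm: topological} requires, in addition, Ornstein-Weiss quasi-tilings and the variational principle.

The proof below uses none of these. Put $S_Ff(x)=\sum_{g\in F}f(gx)$. We exhibit an integrable function $I$ with mean at least the entropy, and a continuous function $\varphi$ with mean at most the entropy plus $\varepsilon$, such that almost surely
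\[
\frac{S_{F_i}I(x)-O(1)}{1+\varepsilon}\ \le\ C(\pr_{F_i}(x))\ \le\ S_{F_i}\varphi(x)+o(|F_i|).
\]
The pointwise ergodic theorem then gives Theorem \ref{thm: measure}. The left inequality is proved in Section \ref{sec: lower} and the right one in Section \ref{sec: upper}. The right one holds uniformly in $x$, and this yields Theorem \ref{thm: topological} in Section \ref{sec: top}.

The ingredients have a history. The plan is modelled on the sandwich argument of Algoet and Cover \cite{AC88} for $\Z$, and Lemma \ref{lem: cylinder} adapts their estimate for conditioning on the infinite past. The random order that supplies a past in an arbitrary group is due to Kieffer \cite{K75}. Lemma \ref{lem: kieffer} is half of his entropy formula, proved as in \cite[Theorem 3.1]{AMR}, and information functions averaged over a random past appear in \cite{Bri21}. Lemma \ref{lem: windows} is a special case of Finner's inequality \cite{F92}, a relative of Shearer's inequality \cite{CGFS}. For the use of the latter on translates of one set in an amenable group, see \cite{DFR}. Section \ref{sec: top} uses empirical measures in the manner of Misiurewicz \cite{Mi76}, and a passage from high complexity to high entropy occurs in \cite[Lemma 7.8]{Be16}. Our contribution is to combine these ideas into the two pointwise bounds above. All the lemmas are proved in full.

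\section{Preliminaries}

Logarithms are binary, $F\Subset G$ means that $F$ is a finite subset of $G$, and $1_G$ is the identity. A \emph{pattern} is an element $t\in A^F$ with $F\Subset G$. Its \emph{cylinder} is $[t]=\{x\in A^G:\pr_F(x)=t\}$.

\subsection{Kolmogorov complexity}
Finite subsets of $G$ and patterns (together with their domains) are encoded by binary strings in any standard way. Plain complexity $C$ enters only through the following two properties; see \cite{SUV} for background.
\begin{itemize}
\item[(C1)] At most $2^k$ patterns have complexity exactly $k$. Hence fewer than $2^k$ have complexity less than $k$.
\item[(C2)] If a partial computable function $f$ takes a set $F\Subset G$ and an integer $k\ge1$ to a pattern, then $C(f(F,k))\le 2C(F)+\log k+O(1)$, where the constant depends only on $f$.
\end{itemize}
The first holds because there are $2^k$ descriptions of length $k$. For the second, write a shortest description of $F$ with every bit doubled, then $01$, then $k$ in binary. Both properties, and so the whole proof, remain valid relative to an oracle.

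\subsection{Amenable groups and the ergodic theorem}
From now on $\F=(F_i)$ is a F\o lner sequence in a computable group $G$. Since $G$ is infinite, $|F_i|\to\infty$. For each $D\Subset G$ we have
\begin{equation}\label{eq: boundary}
|DF_i\setminus F_i|\le\sum_{d\in D}|dF_i\setminus F_i|=o(|F_i|).
\end{equation}
All measures are Borel probability measures. We quote the pointwise ergodic theorem of Lindenstrauss \cite{L01}.

\begin{theor}\label{thm: ergodic}
Let $\F$ be tempered, let $\mu$ be an invariant measure on $A^G$, and let $f\in L^1(\mu)$. Then $S_{F_i}f/|F_i|$ converges almost everywhere to an invariant function $\bar f$ with $\int\bar f\,d\mu=\int f\,d\mu$. In particular, $\bar f=\int f\,d\mu$ almost everywhere if $\mu$ is ergodic.
\end{theor}

\subsection{Entropy}
Let $\alpha^g$ be the partition of $A^G$ according to the letter $x(g)$, and put $\alpha=\alpha^{1_G}$. For $T\subset G$, let $\alpha^T$ be the $\sigma$-algebra generated by the coordinates in $T$, regarded as a partition when $T$ is finite. With $H$ denoting Shannon entropy with respect to $\mu$, the entropies of an invariant measure $\mu$ and of a subshift $X$ are given by (see \cite[Chapter 9]{KL16})
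\[
\h_G(A^G,\mu)=\lim_{i\to\infty}\frac{H(\alpha^{F_i})}{|F_i|},\qquad
\h^{top}_G(X)=\lim_{i\to\infty}\frac{\log|\pr_{F_i}(X)|}{|F_i|}.
\]
We use the chain rule for $H$ and the fact that $H(\alpha\mid\alpha^T)\le\log|A|$ is non-increasing in $T$. Fix finite sets $D_n\ni 1_G$ increasing to $G$. By martingale convergence, $H(\alpha\mid\alpha^{T\cap D_n})\to H(\alpha\mid\alpha^T)$ for every $T\subset G$.

\section{Measure entropy; complexity from below}\label{sec: lower}

Let $\mu$ be an invariant measure on $A^G$, not necessarily ergodic. We order $G$ at random and let $I(x)$ be the expected information in the letter $x(1_G)$ given all the earlier letters.

To be precise, equip $[0,1]^G$ with the product $d\omega$ of Lebesgue measures, which is invariant under the shift $(g\omega)(s)=\omega(sg)$. Almost every $\omega$ is injective and thus orders $G$. The \emph{past} of $g$ is
\[
P_g(\omega)=\{s\in G:\omega(s)<\omega(g)\}.
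\]
We abbreviate $P=P_{1_G}$ and note that $P(g\omega)=P_g(\omega)g^{-1}$. For $a\in A$ and $T\subset G$ put
\[
p_a(T,x)=\limsup_{n\to\infty}\ \mu\bigl(\{y:y(1_G)=a\}\bigm|[\pr_{T\cap D_n}(x)]\bigr),
\]
where conditioning on a null cylinder gives $0$. This function is jointly Borel in $(T,x)$. For each $T$ it is, by martingale convergence, a version of the conditional probability of $\{y(1_G)=a\}$ given $\alpha^T$. Define
\[
I(x)=-\int\log p_{x(1_G)}(P(\omega),x)\,d\omega\ \in[0,\infty].
\]

\begin{lem}\label{lem: kieffer}
We have $\h_G(A^G,\mu)\le\int I\,d\mu\le\log|A|$.
\end{lem}
\begin{proof}
By Tonelli's theorem, $\int I\,d\mu=\int H(\alpha\mid\alpha^{P(\omega)})\,d\omega\le\log|A|$. Let $D=D_n$ and $F\Subset G$. The chain rule on $DF\supset F$, in the order given by $\omega$, yields
\begin{align*}
H(\alpha^F)&\le\sum_{g\in DF}H(\alpha^g\mid\alpha^{P_g(\omega)\cap DF})\\
&\le\sum_{g\in F}H(\alpha^g\mid\alpha^{P_g(\omega)\cap Dg})+|DF\setminus F|\log|A|.
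\end{align*}
By invariance of $\mu$, the term indexed by $g$ in the last sum is $H(\alpha\mid\alpha^{P(g\omega)\cap D})$. Integrate over $\omega$, take $F=F_i$, divide by $|F_i|$ and use \eqref{eq: boundary}. This gives
\[
\h_G(A^G,\mu)\le\int H(\alpha\mid\alpha^{P(\omega)\cap D_n})\,d\omega .
\]
As $n\to\infty$, the right side tends to $\int I\,d\mu$ by bounded convergence.
\end{proof}

\begin{lem}\label{lem: cylinder}
For every $F\Subset G$ and $t\in A^F$ we have $\int_{[t]}2^{S_FI}\,d\mu\le1$.
\end{lem}
\begin{proof}
For injective $\omega$ and $g\in F$ put
\[
u_g(\omega,x)=
\begin{cases}
1/p_{t(g)}(P(g\omega),gx)&\text{if }x(g)=t(g),\\
0&\text{otherwise.}
\end{cases}
\]
By invariance of $\mu$, the denominator is the conditional probability of $\{x(g)=t(g)\}$ given $\alpha^{P_g(\omega)}$. So the conditional expectation of $u_g(\omega,\cdot)$ given $\alpha^{P_g(\omega)}$ is at most $1$. Moreover, $u_g(\omega,\cdot)$ depends only on the coordinates in $P_g(\omega)\cup\{g\}$, and these belong to the past of every later element of $F$. Therefore, conditioning on the past of the last element of $F$ removes the last factor from the integral below without decreasing it. Removing all the factors in turn, we get
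\[
\int\prod_{g\in F}u_g(\omega,x)\,d\mu(x)\le1 .
\]
For $x\in[t]$, the invariance of $d\omega$ gives $I(gx)=\int\log u_g(\omega,x)\,d\omega$. By Jensen's inequality,
\[
2^{S_FI(x)}\le\int\prod_{g\in F}u_g(\omega,x)\,d\omega .
\]
It remains to integrate over $x\in[t]$ and exchange the two integrals.
\end{proof}

\begin{prop}\label{prop: lower}
If $\F$ is tempered, then $\int\lacf\,d\mu\ge\h_G(A^G,\mu)$. If moreover $\mu$ is ergodic, then $\lacf\ge\h_G(A^G,\mu)$ almost everywhere.
\end{prop}
\begin{proof}
Fix $\varepsilon>0$. Splitting the integral of each summand into cylinders, we obtain from Lemma \ref{lem: cylinder} and (C1) that
\[
\int\sum_{F\Subset G}2^{S_FI(x)-(1+\varepsilon)C(\pr_F(x))}\,d\mu(x)
\le\sum_{\text{patterns }t}2^{-(1+\varepsilon)C(t)}
\le\sum_{k\ge0}2^{-\varepsilon k}<\infty .
\]
So for almost every $x$ the summands on the left are bounded. That is, there is $c(x)<\infty$ with
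\[
(1+\varepsilon)\,C(\pr_F(x))\ge S_FI(x)-c(x)\qquad\text{for all }F\Subset G.
\]
Take $F=F_i$, divide by $|F_i|$ and apply Theorem \ref{thm: ergodic}. Letting $\varepsilon\to0$ along a sequence, we get $\lacf\ge\bar I$ almost everywhere. Both claims now follow from Lemma \ref{lem: kieffer}.
\end{proof}

\section{Measure entropy; complexity from above}\label{sec: upper}

We describe a pattern on $F$ using all the overlapping windows $Dg$, $g\in F$, at once. A typical site lies in $|D|$ windows, and we compensate for this by taking a $|D|$-th root.

By a \emph{model} we mean a set $D\Subset G$ containing $1_G$, together with a probability vector $q$ on $A^D$ whose entries are positive and rational. Its \emph{cost} is the continuous function
\[
\varphi(x)=-\frac{1}{|D|}\log q(\pr_D(x)).
\]
For $F\Subset G$, $w\in A^{DF}$ and $g\in F$, define $w_g\in A^D$ by $w_g(d)=w(dg)$, and put $Q(w)=\prod_{g\in F}q(w_g)$. Thus $Q(\pr_{DF}(x))^{1/|D|}=2^{-S_F\varphi(x)}$.

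\begin{lem}\label{lem: windows}
For every model and every $F\Subset G$,
\[
\sum_{w\in A^{DF}}Q(w)^{1/|D|}\le|A|^{|DF\setminus F|}.
\]
\end{lem}
\begin{proof}
Order the sites of $DF$ in any way. For $g\in F$, regard $q$ as a distribution on $A^{Dg}$. Let $r_{d,g}(w)$ be the probability, under this distribution, of seeing the letter $w(dg)$ at $dg$, given the letters of $w$ at the earlier sites of $Dg$. By the chain rule, $q(w_g)=\prod_{d\in D}r_{d,g}(w)$. Hence
\[
Q=\prod_{d\in D}R_d,\qquad\text{where }R_d=\prod_{g\in F}r_{d,g}.
\]
Fix $d$. The sites $dg$, $g\in F$, are distinct. The factor $r_{d,g}$ depends only on the letters at $dg$ and at earlier sites, and its sum over the letter at $dg$ is $1$. Now sum $R_d(w)$ over the letters of $w$, from the last site to the first. Each site of $dF$ contributes a factor $1$ and each other site a factor $|A|$, so
\[
\sum_w R_d(w)=|A|^{|DF|-|F|}=|A|^{|DF\setminus F|}.
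\]
Finally, $Q^{1/|D|}\le\frac1{|D|}\sum_{d\in D}R_d$ by the inequality of arithmetic and geometric means.
\end{proof}

\begin{lem}\label{lem: code}
If $\F$ is modest and $\varphi$ is the cost of a model, then
\[
C(\pr_{F_i}(x))\le S_{F_i}\varphi(x)+o(|F_i|)\qquad\text{uniformly in }x\in A^G .
\]
\end{lem}
\begin{proof}
Given $F$, a program can list $A^{DF}$ in non-increasing order of the rational numbers $Q(w)$, breaking ties lexicographically. Suppose that $\pr_{DF}(x)$ is the $k$-th item of this list. Then
\[
k\,2^{-S_F\varphi(x)}\le|A|^{|DF\setminus F|}
\]
by Lemma \ref{lem: windows}. The pattern $\pr_F(x)$ is computable from $F$ and $k$, so (C2) gives
\[
C(\pr_F(x))\le S_F\varphi(x)+|DF\setminus F|\log|A|+2C(F)+O(1),
\]
with a constant depending only on the model. Apply \eqref{eq: boundary} and modesty.
\end{proof}

\begin{lem}\label{lem: models}
Let $\varepsilon>0$.
\begin{enumerate}
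\item For each invariant $\mu$, some model has $\int\varphi\,d\mu\le\h_G(A^G,\mu)+\varepsilon$.
\item For each subshift $X$, some model has $\varphi\le\h^{top}_G(X)+\varepsilon$ on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $D=F_j\cup\{1_G\}$. For any probability vector $p$ on $A^D$ there is a positive rational probability vector $q\ge p/2$: approximate the average of $p$ and the uniform vector. If $p$ is the $\mu$-distribution of $\pr_D$, then
\[
\int\varphi\,d\mu\le\frac{H(\alpha^D)+1}{|D|}\le\frac{H(\alpha^{F_j})+\log|A|+1}{|F_j|}.
\]
If $p$ is uniform on $\pr_D(X)$, then on $X$ we have
\[
\varphi\le\frac{\log|\pr_D(X)|+1}{|D|}\le\frac{\log|\pr_{F_j}(X)|+\log|A|+1}{|F_j|}.
\]
In both cases a large $j$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: measure}]
By Lemma \ref{lem: code} and Theorem \ref{thm: ergodic}, each model gives $\uacf\le\int\varphi\,d\mu$ almost everywhere. By Lemma \ref{lem: models}(1), it follows that $\uacf\le\h_G(A^G,\mu)$ almost everywhere. Proposition \ref{prop: lower} supplies the matching bound for $\lacf$.
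\end{proof}

\section{Topological entropy; complexity from above and from below}\label{sec: top}

The upper bound is immediate from the previous section. To attain it, we build an invariant measure out of the most complex patterns of the subshift.

\begin{proof}[Proof of Theorem \ref{thm: topological}]
Write $h=\h^{top}_G(X)$. Since $X$ is invariant, Lemmas \ref{lem: code} and \ref{lem: models}(2) show that $\uacf\le h$ everywhere on $X$.

Now let $\F$ be tempered. By (C1), there are points $x_i\in X$ with
\[
C(\pr_{F_i}(x_i))\ge\log|\pr_{F_i}(X)|-1 .
\]
Let $\mu$ be a weak-$*$ limit point of the measures $\mu_i=|F_i|^{-1}\sum_{g\in F_i}\delta_{gx_i}$. Then $\mu(X)=1$, and $\mu$ is invariant by the F\o lner property. For every model, Lemma \ref{lem: code} gives
\[
\frac{\log|\pr_{F_i}(X)|}{|F_i|}\le\int\varphi\,d\mu_i+o(1),
\]
and so $h\le\int\varphi\,d\mu$, because $\varphi$ is continuous. Lemma \ref{lem: models}(1) and Proposition \ref{prop: lower} now yield
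\[
h\le\h_G(A^G,\mu)\le\int\lacf\,d\mu .
\]
As $\lacf\le\uacf\le h$ on $X$, the Borel set $Y$ has full $\mu$-measure. In particular, it is non-empty.

If $h=0$, then $Y=X$, and the last claim is clear. Let $h>0$. An atom of $\mu$ has a finite orbit, which is a subshift of entropy zero. By the upper bound already proved, such a point has asymptotic complexity zero and lies outside $Y$. Thus $Y$ has full measure and contains no atoms, so it is uncountable. An uncountable Borel subset of a Polish space has the cardinality of the continuum \cite[Theorem 13.6]{Ke95}.
\end{proof}

\end{document}
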